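\documentclass[a4paper, leqno]{article}
\usepackage{amsmath, mathrsfs, amssymb, amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\gdiv}{div}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ddc}{dd^{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\AL}{\mathscr{L}}
\newcommand{\HL}{\overline{\mathscr{L}}}
\newcommand{\HA}{\overline{\mathscr{A}}}
\newcommand{\HM}{\overline{\mathscr{M}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZU}{\mathrm{Z}^{+}_{d}(U)}
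\newcommand{\nh}{\widetilde{h}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Optimal comparison of heights for metrics with logarithmic singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
Freixas i Montplet proved that the normalized heights of cycles attached to a pre-log-log metric and to a smooth metric on an ample line bundle differ by at most some power of the logarithm of the height. We find the optimal form of this inequality. Our bound holds for every line bundle and every singular locus, and it requires only a bound for the size of the metric and a lower bound for its curvature. The error term and the range of admissible growth exponents are both best possible. We deduce the exact exponent for pre-log-log metrics, and the finiteness property for nef and big line bundles. For good or semi-positive metrics we also give a sharp bound for the coefficient of the logarithm. We determine this coefficient, for cycles of every dimension, in the case of the Hodge bundle on the moduli space of abelian varieties.
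\end{abstract}

\tableofcontents

\subsubsection*{Conventions}
For functions or real $(1,1)$-forms, $F\prec G$ means $F\leq CG$ for a constant $C>0$, and $F\asymp G$ means $F\prec G\prec F$. Constants may depend on the varieties and metrics that have been fixed, but never on the cycle under consideration. We put $\ddc=i\partial\bar\partial/2\pi$ and usually omit wedge signs. The disc of radius $r$ about $0\in\C$ is $\Delta_r$.

Throughout, $K$ is a number field and $\X$ is a flat projective $\OO_K$-scheme. Its generic fiber $X$ is reduced of pure dimension $n\geq1$, and may be singular. We write $X(\C)=\coprod_{\sigma:K\hookrightarrow\C}X_\sigma(\C)$. A function on $X(\C)$ is smooth if it is locally the restriction of a smooth function on an ambient projective space. Metrics are invariant under complex conjugation. A cycle on $X$ is identified with its Zariski closure in $\X$. For a line bundle $\AL$ on $\X$ we put $L=\AL_K$.

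\section{Introduction}
This paper sharpens the following comparison theorem, in which $\nh_{\HL}(z)=h_{\HL}(z)/([K:\Q]\deg_Lz)$ is the normalized height.

\begin{theorem}[Freixas i Montplet \cite{Fr}, Theorem 1.3]\label{thm_Fr}
Assume that $X$ is regular and $L$ is ample, and let $D\subset X$ be a divisor such that $D(\C)$ has simple normal crossings. Let $\HL$ and $\HL_0$ denote $\AL$ with a pre-log-log metric along $D$ and with a smooth metric. For suitable constants $C,\beta,\gamma,R$, all effective cycles $z$ on $X$ meeting $D$ properly satisfy
\[
|\nh_{\HL}(z)-\nh_{\HL_0}(z)|\leq C+\beta\log^R(\nh_{\HL_0}(z)+\gamma).
\]
The value $R=1$ is admissible if the metric is good in the sense of Mumford \cite{Mum}.
\end{theorem}

For points this goes back to Faltings \cite{Fal}. For cycles, it transfers the finiteness theorem of Bost, Gillet and Soul\'e \cite{BGS} to the heights of Burgos, Kramer and K\"uhn \cite{BKK}. The theorem leaves $R$ and $\beta$ undetermined, and the recursion in its proof (\cite{Fr}, Proposition 5.2) allows the exponent to double repeatedly.

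Heights have since been defined for much more singular metrics, by Berman and Freixas \cite{BF}, Yuan and Zhang \cite{YZ}, and Burgos and Kramer \cite{BK}; see \cite{Per} for the toric case. For points of the moduli space of abelian varieties there is an explicit comparison, due to Bost, David and Pazuki \cite{Paz}. We know of no earlier improvement of the error term in Theorem \ref{thm_Fr} for cycles of positive dimension.

We need some notation. Embed $\X$ in a projective space over $\OO_K$. Let $\HA$ be $\OO(1)$ with the Fubini--Study metric, $A$ its generic fiber and $\omega$ its curvature. For an effective cycle $z\neq0$ put
\[
\deg z=\deg_Az,\qquad H(z)=3+\nh_{\HA}(z)\geq3 .
\]
Let $Y_1,\dots,Y_m$ be non-empty nowhere dense closed subsets of $X$, whose union $Y$ contains the singular locus, and let $U=X(\C)\setminus Y(\C)$. Choose forms $s_{j,i}$ of degree $k$ over $\OO_K$ defining the reduced subscheme $Y_j$, and set
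\[
\lambda_j=C_0-\frac1k\log\sum_i\|s_{j,i}\|^2,\qquad\lambda=\frac1m\sum_j\lambda_j,\qquad\Omega=\omega-\sum_j\ddc\log\lambda_j ,
\]
with $C_0$ so large that $\lambda_j\geq2m+1$. Then $\Omega$ is a K\"ahler form on $U$, and $|\cdot|$ will denote the norm it induces on forms. We speak of the \emph{normal crossings case} when $X$ is regular and the $Y_j$ are smooth divisors meeting transversally. In that case $\Omega$ is the Poincar\'e metric of Carlson and Griffiths \cite{CG}. Up to a finite extension of $K$, which does not affect normalized heights, this is the setting of Theorem \ref{thm_Fr}.

Let $\HL_0=(\AL,\|\cdot\|_0)$ be a smooth hermitian line bundle with curvature $\theta$. Let $\HL=(\AL,e^{-f/2}\|\cdot\|_0)$, where $f$ is smooth on $U$. The curvature of $\HL$ is $\theta_f=\theta+\ddc f$. Denote by $\ZU$ the set of non-zero effective $d$-dimensional cycles on $X$ with no component in $Y$. For $z\in\ZU$ put
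\begin{equation}\label{def_height}
h_{\HL}(z)=h_{\HL_0}(z)+\frac12E_{z(\C)}(f),\qquad E_Z(f)=\sum_{k=0}^d\int_Zf\,\theta_f^k\,\theta^{d-k},
\end{equation}
provided that the integrals converge absolutely. For pre-log-log metrics this is the height of Theorem \ref{thm_Fr} (\cite{Fr}, Proposition 6.5). Given real numbers $a,b,M,N\geq0$, consider the weights
\[
\alpha(t)=t^a\log^Mt,\qquad\rho(t)=t^b\log^Nt\qquad(t\geq3).
\]
We say that $f$, or $\HL$, has \emph{type} $(\alpha,\rho)$ if
\[
|f|\prec\alpha(\lambda)\qquad\text{and}\qquad-\ddc f\prec\rho(\lambda)\,\Omega .
\]
Every pre-log-log metric has such a type, with $a=b=0$.

\begin{theorem}[Main Theorem]\label{main}
Let $0\leq d\leq n$, and consider the condition
\begin{equation}\label{range}
a+db<1,\qquad\text{and}\qquad2a+(d-1)b<1\ \text{ if }d\geq1.
\end{equation}
\begin{itemize}
\item[1.] Let $\HL$ have type $(\alpha,\rho)$, with $\AL$ arbitrary, and assume \eqref{range}. For all $z\in\ZU$ the integrals in \eqref{def_height} converge absolutely, $h_{\HL}(z)$ does not depend on the choice of $\|\cdot\|_0$, and
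\begin{equation}\label{main_ineq}
|h_{\HL}(z)-h_{\HL_0}(z)|\prec(\deg z)\,\alpha(H(z))\,\rho(H(z))^d .
\end{equation}
\item[2.] In the normal crossings case, with $L$ ample, this is always optimal. If $d<n$, there are a metric of type $(\alpha,\rho)$ and cycles $z\in\ZU$, of bounded degree and with $H(z)\to\infty$, such that
\[
h_{\HL_0}(z)-h_{\HL}(z)\succ\alpha(H(z))\,\rho(H(z))^d .
\]
If $d\geq1$ and \eqref{range} fails, there are a metric of type $(\alpha,\rho)$ and a cycle in $\ZU$ for which \eqref{def_height} does not converge absolutely.
\end{itemize}
\end{theorem}

In particular Theorem \ref{thm_Fr} holds with $R=M+dN$, with no hypothesis on first derivatives and no upper bound for the curvature. Ampleness can also be weakened in the finiteness property.

\begin{corollary}\label{cor_main}
In the situation of Theorem \ref{main}.1, assume that $L$ is nef and big. Consider the cycles $z\in\ZU$ with no component in the augmented base locus $\mathbf B_+(L)$. They satisfy $\deg_Lz\asymp\deg z$ and $\nh_{\HL_0}(z)+\gamma\asymp H(z)$ for some constant $\gamma$. Moreover:
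\begin{itemize}
\item[1.] only finitely many of them have $\deg_Lz$ and $h_{\HL}(z)$ below a given bound;
\item[2.] $\nh_{\HL}$ is bounded from below on them.
\end{itemize}
\end{corollary}

This covers the log-canonical bundle of a toroidal compactification of a locally symmetric variety, a case announced in \cite{Fr}, \S7.1. When the curvature is bounded on both sides, as in Theorem \ref{thm_Fr}, the exponent can be lowered further.

\begin{theorem}\label{thm_exponent}
In the normal crossings case, assume that $|f|\prec\log^M\lambda$ and $|\theta_f|\prec\log^N\lambda$. Then $\HL$ is pre-log-log, and it is good if $N=0$. For $z\in\ZU$ we have $|h_{\HL}(z)-h_{\HL_0}(z)|\prec(\deg z)\log^RH(z)$, where
\[
R=\max\{\min(M,N+1),\ \min(M,N)+dN\}.
\]
If $L$ is ample and $d<n$, no smaller exponent is valid for all such metrics.
\end{theorem}

We turn to the coefficient $\beta$. Faltings' condition of logarithmic singularities is $|f|\prec\log\lambda$. We write it as
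\begin{equation}\label{faltings}
|f|\leq\sum_jc_j\log\lambda_j+O(1),\qquad c_j\geq0 .
\end{equation}
Put $Y_I=\bigcap_{j\in I}Y_j$, with $Y_\emptyset=X$ and $\dim\emptyset=-1$, and
\[
c(d)=\max\Big\{\sum_{j\in I}c_j\ :\ \dim Y_I\geq d\Big\}.
\]
Suppose that $L$ is ample. For an effective $d$-cycle $Z\neq0$ on $X_{\overline K}$, let $Z^{(j)}$ be the part of $Z$ supported on $Y_j$, and let $c(Z)=\sum_jc_j\deg_LZ^{(j)}/\deg_LZ$. In the Chow variety, take the closure of the set of $d$-cycles of degree at most $\delta$ with no component in $Y$. Let $c(d,\delta)\leq c(d)$ be the maximum of $c(Z)$ on this closure.

\begin{theorem}\label{thm_coefficient}
Let $L$ be ample. Assume that $\HL$ satisfies \eqref{faltings}, and that it is either good or semi-positive on $U$.
\begin{itemize}
\item[1.] For all $z\in\ZU$,
\[
|\nh_{\HL}(z)-\nh_{\HL_0}(z)|\leq\frac{d+1}2\,c(d)\log H(z)+O(1).
\]
\item[2.] Assume that $f=-\sum c_j\log\lambda_j+O(1)$, and restrict to cycles whose geometric components have degree at most $\delta$. Then the infimum of the non-negative numbers that can replace $c(d)$ is $c(d,\delta)$. In the normal crossings case, if the $Y_j$ are ample, $c(d,\delta)=c(d)$ for large $\delta$.
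\end{itemize}
\end{theorem}

\begin{corollary}\label{cor_Siegel}
Let $X$ be the minimal compactification of the moduli space of principally polarized abelian varieties of dimension $g$ with a full level structure of level at least $3$. Let $Y$ be its boundary and $\HL$ a model of the Hodge bundle with the Faltings metric. Let $r(d)$ be the number of $k\in\{0,\dots,g-1\}$ with $k(k+1)/2\geq d$. For $z\in\ZU$,
\[
-O(1)\leq\nh_{\HL_0}(z)-\nh_{\HL}(z)\leq\frac{(d+1)\,r(d)}2\log H(z)+O(1).
\]
If $r(d)>0$, the upper bound is attained up to $O(1)$ by cycles of bounded degree and arbitrarily large height.
\end{corollary}

One case is left open. If $\sup_\delta c(d,\delta)<c(d)$, we only locate the best coefficient for cycles of unbounded degree between these two numbers.

As in \cite{Fr}, the arithmetic input is Liouville's inequality, which bounds the mean value of $\lambda$ on a cycle by its height. The analytic part is different. We estimate the Monge--Amp\`ere mass of each shell $T\leq\lambda<2T$ separately, after truncating the potential. The truncation is borrowed from the proof of the Chern--Levine--Nirenberg inequalities (\cite{Dem}, III.3). The identities for $E_Z$ in \S\ref{subsec_parts} are standard in pluripotential theory, and the threshold $a=1/2$ is familiar there from the functions $-\lambda^a$ (see \cite{DN}). What matters here is uniformity in the cycle.

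Section \ref{sec_functions} collects the properties of $\lambda$ and $\Omega$. Section \ref{sec_integrals} contains the estimate for height integrals. In Section \ref{sec_gradient} we show that the curvature controls the first derivatives of the metric. The arithmetic statements are deduced in Section \ref{sec_heights}. Section \ref{sec_examples} constructs the extremal metrics, and treats the Hodge bundle and K\"ahler--Einstein metrics.

\section{Functions with logarithmic singularities}\label{sec_functions}
We write $\ell=\log\lambda\geq1$ and $\psi=-\sum_j\log\lambda_j$, so that $\Omega=\omega+\ddc\psi$ and $|\psi|\prec\ell$. The sets $\{\lambda\leq T\}$ are compact in $U$.

\begin{lemma}\label{lem_Omega}
On $U$ we have $\ddc\lambda_j\leq\omega$, $\Omega\geq\omega/2$ and $|d\lambda_j|+|\ddc\lambda_j|\prec\lambda_j$. The same bounds hold with $\lambda$ in place of $\lambda_j$.
\end{lemma}
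\begin{proof}
The first inequality holds because $\log\sum_i|s_{j,i}|^2$ is plurisubharmonic in affine coordinates. Hence all the terms of
\begin{equation}\label{eq_Omega}
\Omega=\Big(1-\sum_j\frac1{\lambda_j}\Big)\omega+\sum_j\frac{\omega-\ddc\lambda_j}{\lambda_j}+\sum_j\frac{d\lambda_j\wedge d^c\lambda_j}{\lambda_j^2}
\end{equation}
are semi-positive, and each of them is at most $\Omega$. The other assertions follow.
\end{proof}

In the normal crossings case, take local coordinates $w_1,\dots,w_n$ such that the components of $Y$ meeting the chart are $Y_j=\{w_j=0\}$, $j\leq r$. Then $\lambda_j+k^{-1}\log|w_j|^2$ is smooth, and \eqref{eq_Omega} shows that near the origin
\begin{equation}\label{eq_Poincare}
\Omega\asymp\sum_{j\leq r}\frac{i\,dw_j\wedge d\bar w_j}{|w_j|^2\log^2|w_j|}+\sum_{j>r}i\,dw_j\wedge d\bar w_j .
\end{equation}

\begin{definition}
A smooth real function $u$ on $U$ is \emph{pre-log-log} if $|u|+|du|+|\ddc u|\prec\ell^Q$ for some $Q$. It is \emph{good} if moreover $|du|+|\ddc u|\prec1$. We apply the same words to $\HL$ when they apply to $f$.
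\end{definition}

By \eqref{eq_Poincare} and \cite{Fr}, Proposition 3.2, these are the usual notions in the normal crossings case. A function that is smooth on $X(\C)$ is good, and $|\theta|\prec1$.

\begin{lemma}\label{lem_pointwise}
Let $\Theta,\eta_1,\dots,\eta_d$ be real $(1,1)$-forms on a manifold of dimension $d$, with $-\Theta\leq\eta_i\leq\Theta$. Then $-\Theta^d\leq\eta_1\cdots\eta_d\leq\Theta^d$.
\end{lemma}
\begin{proof}
The forms $\eta_i^\pm=(\Theta\pm\eta_i)/2$ are semi-positive. Compare the expansions of $\prod(\eta_i^+-\eta_i^-)$ and $\prod(\eta_i^++\eta_i^-)$.
\end{proof}

\section{Bounding height integrals}\label{sec_integrals}
\subsection{Statement of the estimate}
In this section $Z$ is a non-zero effective $d$-cycle on $X(\C)$ with no component in $Y(\C)$. Integrals over $Z$ are taken over the regular points of its components that lie in $U$, with multiplicities. Stokes' formula is valid for forms with compact support in $U$, as one sees on a resolution of singularities. Put
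\[
V=V(Z)=\int_Z\omega^d,\qquad P=P(Z)=\frac1V\int_Z\lambda\,\omega^d\in[3,+\infty).
\]
Let $f$ have type $(\alpha,\rho)$. Choose $C_1\geq1$ with $\ddc f\geq-C_1\rho(\lambda)\Omega$, and put
\[
\Theta=\ddc f+2C_1\rho(\lambda)\,\Omega .
\]
Then $\Theta\geq\Omega$ and $-\Theta\leq\ddc f\leq\Theta$.

\begin{theorem}\label{thm_integral}
If \eqref{range} holds, then
\[
\int_Z\alpha(\lambda)\,\Theta^d\prec V\,\alpha(P)\,\rho(P)^d .
\]
\end{theorem}

Taking $f=0$ gives in particular, for every $Q\geq0$,
\begin{equation}\label{eq_logmoment}
\int_Z\ell^Q\,\Omega^d\prec V\log^QP .
\end{equation}
The theorem rests on the following proposition.

\begin{proposition}\label{prop_shell}
Let $T,B>0$ and $\kappa=1+B/T$. Let $F$ be a smooth function on $\{\lambda<6T\}$ with $|F|\leq B$ and $\omega_F=\omega+\ddc F\geq0$. Then
\[
\int_{Z\cap\{\lambda<2T\}}\omega_F^d\leq\kappa^dV,\qquad\int_{Z\cap\{\lambda<2T\}}\lambda\,\omega_F^d\leq\kappa^dV(P+5dB).
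\]
\end{proposition}

\subsection{Proofs of Theorem \ref{thm_integral} and Proposition \ref{prop_shell}}
\begin{proof}[Proof of Theorem \ref{thm_integral}]
For $T\geq3$ put $\rho_T=2C_1\rho(6T)$ and $F=\psi+f/\rho_T$. On $\{\lambda<6T\}$ we have $0\leq\Theta\leq\rho_T\omega_F$ and $|F|\leq B$, where
\[
B\prec\log T+\alpha(T)/\rho(T).
\]
Since $a<1$, the number $\kappa$ is bounded independently of $T$. The first inequality of the proposition, with $T=P$, bounds the integral over $\{\lambda<2P\}$ as required. The second one gives
\[
\int_{Z\cap\{T\leq\lambda<2T\}}\alpha(\lambda)\Theta^d\prec V\alpha(T)\rho(T)^d\,\frac PT+d\,V\,\frac{\alpha(T)\rho(T)^d\log T+\alpha(T)^2\rho(T)^{d-1}}T .
\]
We sum over $T=2^iP$, $i\geq1$. As $\log T\leq(1+i)\log P$ and $a+db<1$, the first term is $O(2^{-\eps i}V\alpha(P)\rho(P)^d)$ for some $\eps>0$. By \eqref{range} the second term is $O(VT^{-\eps})$. Both series have the required size.
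\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_shell}]
The function $G=F-B\lambda/T$ satisfies $G\leq B$ and $\ddc G\geq-\kappa\omega$. We have $G>-3B$ where $\lambda<2T$, and $G\leq-4B$ where $\lambda\geq5T$. Choose a smooth convex function $\chi$ which vanishes on $(-\infty,-4B]$ and has derivative $1$ on $[-3B,+\infty)$. Extended by zero, $u=\chi(G)$ is smooth with compact support in $U$, and $0\leq u\leq5B$.

Put $\sigma=\kappa\omega+\ddc u$. Since $\ddc u\geq\chi'(G)\ddc G$ and $0\leq\chi'\leq1$, the form $\sigma$ is semi-positive on $U$. On $\{\lambda<2T\}$,
\[
\sigma=\omega_F+\frac BT(\omega-\ddc\lambda)\geq\omega_F .
\]
By Stokes' formula $\int_Z\sigma^k\omega^{d-k}=\kappa^kV$, which proves the first inequality. For $k<d$, the same formula and the bound $\ddc\lambda\leq\omega$ give
\begin{align*}
\int_Z\lambda\,\sigma^{k+1}\omega^{d-k-1}&=\kappa\int_Z\lambda\,\sigma^k\omega^{d-k}+\int_Zu\,\ddc\lambda\;\sigma^k\omega^{d-k-1}\\
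&\leq\kappa\int_Z\lambda\,\sigma^k\omega^{d-k}+5B\kappa^kV .
\end{align*}
By induction $\int_Z\lambda\sigma^d\leq\kappa^dV(P+5dB)$, which proves the second.
\end{proof}

\subsection{Integration by parts}\label{subsec_parts}
\begin{proposition}\label{prop_parts}
Let $f$ have type $(\alpha,\rho)$, assume \eqref{range}, and let $u$ be pre-log-log. Then
\begin{equation}\label{eq_cocycle}
E_Z(f)-E_Z(u)=\sum_{k=0}^d\int_Z(f-u)\,\theta_f^k\,\theta_u^{d-k}.
\end{equation}
If $|du|+|\ddc u|\prec\ell^Q$, then
\begin{equation}\label{eq_linear}
E_Z(u)=(d+1)\int_Zu\,\theta^d+O\big(V\log^{(d+1)Q}P\big).
\end{equation}
\end{proposition}
\begin{proof}
We may assume $d\geq1$. Since $M$ can be increased at will, Theorem \ref{thm_integral} shows that $\ell^{Q'}\alpha(\lambda)\Theta^d$ is integrable on $Z$ for every $Q'$. By Lemma \ref{lem_pointwise}, all the integrals below converge absolutely.

Let $S$ be a product of $d-1$ forms, each equal to $\theta$, to $\ddc f$, or to $\ddc$ of a pre-log-log function. Let $\chi_T=\chi(\lambda/T)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. By Lemma \ref{lem_Omega}, $|d\chi_T|+|\ddc\chi_T|\prec1$ uniformly in $T$. Stokes' formula gives $\int_Z\chi_Tu\,\ddc f\,S=\int_Zf\,\ddc(\chi_Tu)\,S$, and by dominated convergence
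\begin{equation}\label{eq_Stokes}
\int_Zu\,\ddc f\;S=\int_Zf\,\ddc u\;S .
\end{equation}

Consider the homogeneous polynomials of degree $d+1$ in the ideal $(x,y)$ of $\R[t,x,y]$. By \eqref{eq_Stokes}, the rules
\[
x\,p\mapsto\int_Zf\,p(\theta,\ddc f,\ddc u),\qquad y\,p\mapsto\int_Zu\,p(\theta,\ddc f,\ddc u)
\]
define a linear form on them. It sends $(t+x)^{d+1}-t^{d+1}$ to $E_Z(f)$, and $(t+y)^{d+1}-t^{d+1}$ to $E_Z(u)$. Factoring $x-y$ out of the difference gives \eqref{eq_cocycle}.

Applied to the functions $u^2$ and $1$, \eqref{eq_Stokes} gives $\int_Zu\,\ddc u\,S=-\int_Zdu\wedge d^cu\,S$. Therefore
\[
E_Z(u)=(d+1)\int_Zu\,\theta^d-\sum_{k=0}^{d-1}(d-k)\int_Zdu\wedge d^cu\;\theta_u^k\,\theta^{d-1-k}.
\]
The last integrands are $O(\ell^{(d+1)Q}\Omega^d)$, so \eqref{eq_linear} follows from \eqref{eq_logmoment}.
\end{proof}

\subsection{Strata of small dimension}
\begin{lemma}\label{lem_small}
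If $\dim Y_I<d$, then $\int_Z\min_{j\in I}\lambda_j\;\omega^d\prec V$.
\end{lemma}
\begin{proof}
If $Y_I$ is empty, the minimum is bounded. Otherwise we use Lelong's monotonicity theorem (\cite{Dem}, III.5) in a finite number of affine charts. It shows that the mass of $Z$ in a ball of radius $r$ is $O(r^{2d}V)$. It also gives a lower bound for the volume of $Y_I$ in balls centered on $Y_I$, from which it follows that the $r$-neighborhood of $Y_I(\C)$ is covered by $O(r^{2-2d})$ balls of radius $2r$. The mass of $Z$ in this neighborhood is thus $O(r^2V)$. By \L ojasiewicz's inequality, $\min_{j\in I}\lambda_j\prec1+|\log r|$ outside this neighborhood. Summing over $r=2^{-i}$ proves the lemma.
\end{proof}

\section{Global bounds for first derivatives}\label{sec_gradient}
\subsection{Statement of the theorem}
\begin{theorem}\label{thm_gradient}
In the normal crossings case, let $f$ be a smooth function on $U$ with $|f|\prec\ell^M$ and $|\ddc f|\prec\ell^N$. Then $|df|\prec\ell^N$ and $|f|\prec\ell^{N+1}$.
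\end{theorem}

The local analogue is false: take $N=0$ and the function $(\Real w_2)\log\log|w_1|^{-1}$. The proof therefore uses complete curves, through the following lemma.

\begin{lemma}\label{lem_curve}
Let $S$ be a compact connected Riemann surface containing a coordinate disc $\Delta_{3\eps}$. Let $f\in L^1(S)$, and assume that the current $\mu=\ddc f$ is a measure, of total variation $\|\mu\|$. If $f$ is smooth near $\zeta\in\Delta_\eps$, then
\[
\Big|\frac{\partial f}{\partial\zeta}(\zeta)\Big|\prec\|\mu\|+\int_{\Delta_{2\eps}}\frac{d|\mu|(\xi)}{|\zeta-\xi|},
\]
with a constant that depends only on $\eps$.
\end{lemma}
\begin{proof}
Let $\nu$ be a smooth real $2$-form with compact support in $\Delta_{2\eps}$, integral zero and density bounded by $1$. Let $v$ be the solution of $\ddc v=\nu$ on $S$ with mean zero on $\Delta_{3\eps}$. By Poincar\'e's inequality on that disc,
\[
\|v\|^2_{L^2(\Delta_{3\eps})}\prec\int_Sdv\wedge d^cv=-\int_Sv\,\nu\prec\|v\|_{L^2(\Delta_{3\eps})}.
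\]
Interior estimates give $|v|\prec1$ on the closure of $\Delta_{2\eps}$, and the maximum principle extends this bound to $S$. Hence $|\int f\nu|=|\int v\mu|\prec\|\mu\|$. By duality, $\|f-c\|_{L^1(\Delta_{2\eps})}\prec\|\mu\|$ for some constant $c$.

The function $f-c-\int_{\Delta_{2\eps}}\log|\cdot-\xi|^2d\mu(\xi)$ is harmonic on $\Delta_{2\eps}$ and has $L^1$ norm $O(\|\mu\|)$. Its derivative on $\Delta_\eps$ is therefore $O(\|\mu\|)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm_gradient}}
We work on one connected component of $X(\C)$, near a point $x_0\in Y(\C)$. Say that $x_0$ lies on $Y_1,\dots,Y_r$ and on no other $Y_j$.

\emph{Step 1. A finite projection.} Take $k$ large. Choose general sections $\sigma_0,\dots,\sigma_n$ of $A^k$, subject to the conditions that $\sigma_j$ vanish on $Y_j$ for $1\leq j\leq r$ and at $x_0$ for $r<j\leq n$. A dimension count shows that they have no common zero, and that $\sigma_1,\dots,\sigma_n$ have no common zero on the $Y_j$ with $j>r$. They define a finite morphism $\pi$ to $\PP^n$. The functions $w_j=\sigma_j/\sigma_0$ are coordinates as in \eqref{eq_Poincare}, on a small polydisc $\Delta_{3\eps}^n$ centered at $x_0$.

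Let $G'$ be a form that vanishes on $\pi(Y_j)$ for all $j>r$, but not at $\pi(x_0)$. Let $G$ be its product with the homogeneous coordinates of index $1,\dots,r$, scaled so that $\|G\|\leq1/3$. Then $\lambda\prec-\log\|\pi^*G\|$ everywhere, and the two sides are comparable near $x_0$.

\emph{Step 2. A curve through a given point.} Let $x\in U\cap\Delta_\eps^n$ and $1\leq i\leq n$. Let $\Lambda$ be the line through $\pi(x)$ parallel to the $i$-th axis, and $Z=\pi^*\Lambda$. The degree of $Z$ does not depend on $x$. As $G(\pi(x))\neq0$, no component of $Z$ lies in $Y$. Factoring $G|_\Lambda$ into linear forms, we find
\[
-\int_\Lambda\log\|G\|\,\omega_{\PP^n}\leq-\log\|G(\pi(x))\|+O(1)\prec\lambda(x).
\]
We have $k\omega=\pi^*\omega_{\PP^n}+\ddc\varphi$ for a fixed smooth function $\varphi$. The Poincar\'e--Lelong formula gives $\int_Z\log\|\pi^*G\|\,\ddc\varphi=O(1)$. It follows that $P(Z)\prec\lambda(x)$, and by \eqref{eq_logmoment}
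\[
\int_Z\ell^N\Omega\prec\ell(x)^N .
\]

Let $S$ be the normalization of the component of $Z$ containing the $i$-th coordinate disc through $x$. The function $f$ is integrable on $S$, both for $\Omega$ and for a smooth area form. Using the cut-off functions $\chi_T$ as in the proof of \eqref{eq_Stokes}, we see that the current $\mu=\ddc f$ on $S$ is given by the integrable form $\ddc f$. Thus $\|\mu\|\prec\ell(x)^N$.

\emph{Step 3. Conclusion.} We apply Lemma \ref{lem_curve} at $\zeta=w_i(x)$. If $i>r$, the density of $\mu$ on $\Delta_{2\eps}$ is $O(\ell(x)^N)$, and so is $\partial f/\partial w_i$ at $x$. If $i\leq r$, the density at $\xi$ is
\[
O\bigg(\frac{(\ell(x)+\log\log|\xi|^{-1})^N}{|\xi|^2\log^2|\xi|}\bigg).
\]
Put $t=|\zeta|$. In the integral of the lemma, the region $|\xi|\leq t/2$ contributes $O(\ell(x)^N/(t\log t^{-1}))$. Each of the regions $t/2\leq|\xi|\leq2t$ and $|\xi|\geq2t$ contributes $O(\ell(x)^N/(t\log^2t))$. By \eqref{eq_Poincare}, this proves $|df|\prec\ell^N$.

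Finally, move $w_1,\dots,w_r$ radially from their values at $x$ out to modulus $\eps$. This path has length $O(\ell(x))$, we have $\ell\prec\ell(x)$ along it, and it ends in a fixed compact subset of $U$. Hence $|f(x)|\prec\ell(x)^{N+1}$. \qed

\section{Arakelovian heights}\label{sec_heights}
\subsection{Heights for smooth metrics}
We recall some facts from \cite{BGS}, \S3, and \cite{Zh}, \S1. Smooth hermitian line bundles $\HM_0,\dots,\HM_d$ have a symmetric multilinear intersection number with any cycle $z$ of relative dimension $d$. If $s$ is a section of $\mathscr M_0$ that vanishes on no component of $z$, then
\begin{equation}\label{eq_induction}
\HM_0\cdots\HM_d\cdot z=\HM_1\cdots\HM_d\cdot(\gdiv s\cdot z)-\int_{z(\C)}\log\|s\|\,c_1(\HM_1)\cdots c_1(\HM_d).
\end{equation}
Call $\HM$ \emph{positive} if its curvature is semi-positive and some power is generated by global sections of norm at most $1$. For instance $\HA$ is positive. By \eqref{eq_induction}, positive bundles have non-negative intersection numbers with effective cycles. The heights attached to two smooth hermitian models of the same ample line bundle on $X$ differ by $O(\deg z)$. Finally, only finitely many effective cycles on $X$ have bounded $\deg z$ and $H(z)$.

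\begin{lemma}[Liouville's inequality]\label{lem_Liouville}
For $z\in\ZU$ we have $V(z(\C))=[K:\Q]\deg z$ and $P(z(\C))\prec H(z)$.
\end{lemma}
\begin{proof}
The first assertion is clear. For the second we show that $\int_{z(\C)}\lambda_j\omega^d\leq C_0V+2h_{\HA}(z)$. By additivity we may take $z$ integral. Some $s=s_{j,i}$ does not vanish on $z$, and $\lambda_j\leq C_0-(2/k)\log\|s\|$. By \eqref{eq_induction} and positivity, $-\int_{z(\C)}\log\|s\|\,\omega^d\leq kh_{\HA}(z)$.
\end{proof}

\begin{lemma}\label{lem_family}
Let $W$ be an effective $(d+1)$-cycle on $X\times\PP^1$ whose components dominate $\PP^1$. Let $W_q$ be its fiber over an integer $q\geq2$. If $0<z\leq W_q$, then $\deg z\prec1$ and $H(z)\prec\log q$, uniformly in $q$.
\end{lemma}
\begin{proof}
The degree of $W_q$ is constant. The point $q$ is the divisor of an integral section of $\OO_{\PP^1}(1)$ of norm at most $2q$. Apply \eqref{eq_induction} on $\X\times\PP^1$ to this section, the cycle $W$ and $d+1$ copies of $\HA$. By positivity, $h_{\HA}(z)\leq h_{\HA}(W_q)\prec\log q$.
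\end{proof}

\subsection{Proof of the main inequality}
\begin{proof}[Proof of Theorem \ref{main}.1]
We have $\pm\theta\prec\Theta$ and $\pm\theta_f\prec\Theta$. By Lemma \ref{lem_pointwise}, the integrands in \eqref{def_height} are $O(\alpha(\lambda)\Theta^d)$. Theorem \ref{thm_integral} and Lemma \ref{lem_Liouville} give their convergence and \eqref{main_ineq}. Independence of $\|\cdot\|_0$ is \eqref{eq_cocycle} for a function $u$ that is smooth on $X(\C)$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm_exponent}]
By Theorem \ref{thm_gradient}, we have $|df|\prec\ell^N$ and $|f|\prec\ell^{\min(M,N+1)}$. So $f$ is pre-log-log, and good if $N=0$. If $M\leq N$, then $R=M+dN$ and we use \eqref{main_ineq}. If $M>N$, then $R=\max\{\min(M,N+1),(d+1)N\}$ and we use \eqref{eq_linear}, \eqref{eq_logmoment} and Lemma \ref{lem_Liouville}.
\end{proof}

The optimality assertions of both theorems are proved in Section \ref{sec_examples}.

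\subsection{Nef and big line bundles}
\begin{proof}[Proof of Corollary \ref{cor_main}]
We use additive notation. For large $k$, and after rescaling the metric of $\HA$ by a constant, both $k\HA\pm\HL_0$ are positive. Expanding as in Lemma \ref{lem_pointwise}, we obtain $\deg_Lz\prec\deg z$ and
\begin{equation}\label{eq_mixed}
|\HL_0^{\,j}\cdot\HA^{\,d+1-j}\cdot z|\leq C_2\,(h_{\HA}(z)+\deg z)\qquad(0\leq j\leq d+1).
\end{equation}

For the lower bounds we may take $z$ integral. By the definition of $\mathbf B_+(L)$, it is the stable base locus of $L-\eta A$ for a small rational $\eta>0$. As $L$ is nef,
\[
\deg_Lz-\eta^d\deg z=\sum_{j=0}^{d-1}(L-\eta A)\cdot L^j\cdot(\eta A)^{d-1-j}\cdot z\geq0 .
\]
For a rational $\eps\in(0,1)$ the class $L+\eps A$ is ample. It extends to a positive hermitian $\Q$-line bundle $\HM$ on a model of $X$ dominating $\X$. A multiple of $\mathscr M-\eta\mathscr A$ has finitely many integral sections whose common zeros in $X$ lie in $\mathbf B_+(L)$. Applying \eqref{eq_induction} to one that does not vanish on $z$, we find
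\[
h_{\HM}(z)-\eta^{d+1}h_{\HA}(z)=\sum_{j=0}^d(\HM-\eta\HA)\cdot\HM^{\,j}\cdot(\eta\HA)^{d-j}\cdot z\geq-O_\eps(\deg z).
\]
On the other hand, $\HM$ and $\HL_0+\eps\HA$ are models of the same ample class. By \eqref{eq_mixed},
\[
h_{\HM}(z)\leq h_{\HL_0}(z)+2^{d+1}C_2\,\eps\,h_{\HA}(z)+O_\eps(\deg z).
\]
For a fixed small $\eps$ this gives $h_{\HL_0}(z)\geq\frac12\eta^{d+1}h_{\HA}(z)-O(\deg z)$. The two comparisons in the statement follow.

Since $\alpha(t)\rho(t)^d=o(t)$, inequality \eqref{main_ineq} now gives $\nh_{\HL}(z)\geq cH(z)-O(1)$ for some $c>0$. This implies both remaining assertions.
\end{proof}

\subsection{The coefficient of the logarithm}
\begin{proof}[Proof of Theorem \ref{thm_coefficient}]
A change of smooth metric alters $\nh_{\HL_0}$ by $O(1)$, so we may assume that $\theta\asymp\omega$. Let $\mu_Z$ be the probability measure on $Z$ proportional to $\theta^d$. For $Z=z(\C)$ put
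\[
J(z)=\sum_jc_j\int\log\lambda_j\,d\mu_Z,\qquad\mathcal D(z)=\frac2{d+1}\big(\nh_{\HL_0}(z)-\nh_{\HL}(z)\big)=-\frac{E_Z(f)}{(d+1)\int_Z\theta^d}.
\]

\emph{Step 1. We have $|\mathcal D|\leq J+O(1)$, and $\mathcal D=J+O(1)$ under the hypothesis of part 2.} If $f$ is good, this follows from \eqref{eq_linear} with $Q=0$.

Suppose that $\theta_f\geq0$, and let $u=-\sum c_j\log(\lambda_j+B)$. By Lemma \ref{lem_Omega}, $u$ is good, and $\theta_u\geq0$ if the constant $B$ is large. Since $f\geq u-O(1)$, formula \eqref{eq_cocycle} gives $E_Z(f)\geq E_Z(u)-O(V)$. By \eqref{eq_linear} this means $\mathcal D\leq J+O(1)$. Under the hypothesis of part 2 we also have $f\leq u+O(1)$, and the opposite inequality follows in the same way.

It remains to bound $\mathcal D$ from below in general. We claim that $f$ is bounded from above. On a resolution of $(X,Y)$, take a closed polydisc in which the preimage of $Y$ is $w_1\cdots w_r=0$, and a smooth potential $\varphi$ of $\theta$. For $\eps>0$, the function $f+\varphi+\eps\log|w_1\cdots w_r|$ is plurisubharmonic off the divisor and tends to $-\infty$ along it. It is therefore bounded by its maximum on the distinguished boundary. Letting $\eps\to0$ proves the claim. Now \eqref{eq_cocycle}, with the constant $\sup f$ in place of $u$, gives
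\begin{equation}\label{eq_sup}
\nh_{\HL}(z)-\nh_{\HL_0}(z)\leq\frac{d+1}2\sup_{z(\C)\cap U}f\leq O(1),
\end{equation}
where for the first inequality the supremum is taken over $z(\C)\cap U$ only.

\emph{Step 2. Proof of part 1.} Let $\lambda_*$ be the maximum of the functions $\min_{j\in I}\lambda_j$ over all $I$ with $\dim Y_I<d$, or $\lambda_*=1$ if there is no such $I$. At any point, the set $I=\{j:\lambda_j>\lambda_*\}$ satisfies $\dim Y_I\geq d$. Hence
\[
\sum_jc_j\log\lambda_j\leq c(d)\log(m\lambda)+\Big(\sum_jc_j\Big)\log\lambda_* .
\]
Jensen's inequality and Lemmas \ref{lem_small} and \ref{lem_Liouville} give $J(z)\leq c(d)\log H(z)+O(1)$.

\emph{Step 3. The upper bound in part 2.} The function $c(Z)$ is constructible on the Chow variety, so $c(d,\delta)$ is also its maximum over complex points. There $c(Z)=\sum c_j\mu_Z(Y_j)$, and $\mu_Z$ depends continuously on $Z$ for the weak topology.

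Let $\eps>0$. There is $T\geq1$ such that
\[
\sum_jc_j\,\mu_Z(\lambda_j\geq T)\leq c(d,\delta)+\eps
\]
for all $Z$ of degree at most $\delta$ with no component in $Y$. Otherwise, compactness of the Chow variety would give a limit cycle $Z_0$ with $\sum c_j\mu_{Z_0}(\lambda_j\geq T)\geq c(d,\delta)+\eps$ for every $T$, and so $c(Z_0)>c(d,\delta)$. By convexity, the inequality extends to cycles whose components have degree at most $\delta$. Integrating
\[
\log\lambda_j\leq\log T+\mathbf 1_{\{\lambda_j\geq T\}}\log P+\lambda_j/P
\]
gives $J(z)\leq(c(d,\delta)+\eps)\log H(z)+O_\eps(1)$.

\emph{Step 4. The lower bound in part 2.} Suppose that $c(Z_0)=c(d,\delta)>0$. Over a finite extension of $K$, there is a family of cycles $Z_t$ of degree at most $\delta$, parametrized by a smooth projective curve, with $Z_{t_0}=Z_0$ and whose general member has no component in $Y$. Choose a non-constant rational function $\phi$ on the curve whose only pole is $t_0$. Pushing the family forward by $\phi$ and down to $K$, we obtain a cycle $W$ as in Lemma \ref{lem_family}. The cycle $W_q(\C)$ is the sum, over all complex embeddings, of the $Z_t$ with $\phi(t)=q$. It has no component in $Y$ if $q$ is large.

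Fix an embedding. By \L ojasiewicz's inequality, these $Z_t$ lie within distance $O(q^{-\eta})$ of $Z_0$, for some $\eta>0$. Let $O_r$ be the open set of points at distance greater than $r$ from all components of $Z_0$ not contained in $Y_j$. For fixed $r$ and large $q$, the set $Z_t\cap O_r$ lies within distance $O(q^{-\eta})$ of $Y_j$, so that $\lambda_j\succ\log q$ on it. Moreover $\liminf_q\mu_{Z_t}(O_r)\geq\mu_{Z_0}(O_r)$, and the right side tends to $\mu_{Z_0}(Y_j)$ as $r\to0$. Thus
\[
J(W_q)\geq(c(Z_0)-o(1))\log\log q,\qquad\text{while}\qquad\log H(W_q)\leq\log\log q+O(1).
\]
This shows that no number smaller than $c(d,\delta)$ is admissible.

Finally, assume that the $Y_j$ are ample and cross normally. Let $I$ realize $c(d)$, so that $|I|\leq n-d$. Intersect a general linear section of $X$ of dimension $d+|I|$ with general members of the very ample systems $|kY_j|$, $j\in I$. These cycles have no component in $Y$, and they specialize to a cycle supported on $Y_I$. Hence $c(d,\delta)=c(d)$ for large $\delta$.
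\end{proof}

\section{Examples}\label{sec_examples}
\subsection{Metrics attaining the error term}\label{subsec_extremal}
Here and in \S\ref{subsec_divergent} we are in the normal crossings case, $L$ is ample, and we may assume $\theta>0$.

On a suitable Zariski open subset of $X$ meeting $Y$ there is an \'etale map $(\zeta,w)$ to $\mathbb A^1_K\times\mathbb A^{n-1}_K$ for which $Y$ is given by $\zeta=0$. After a rational translation and dilation, it identifies an open subset of $X(\C)$ with $\{|\zeta|<1,\ |w|<3\}$. We can arrange that this subset is equal to its complex conjugate or disjoint from it. A conjugation invariant function of $(\zeta,w)$ supported in $\{|\zeta|\leq1/2,\ |w|\leq2\}$ then defines an invariant function on $U$. In that region $\lambda\asymp\log|\zeta|^{-1}$ and \eqref{eq_Poincare} holds.

Let $d<n$. For a large integer $q$, put $T=\log q$ and let $z_q$ be the closure in $X$ of
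\[
\{\zeta=1/q,\ w_{d+1}=\dots=w_{n-1}=0\}.
\]
By Lemma \ref{lem_family}, $\deg z_q\prec1$ and $H(z_q)\prec T$. These cycles are distinct, so $H(z_q)\to\infty$.

\emph{Step 1. A bump function.} Consider the subharmonic function on $\C^*$
\[
v(\zeta)=\frac{20}T\log\Big|\frac{(q\zeta-1)^2}{q\zeta}\Big|-10,\qquad\partial v=\frac{10}T\,\frac{q\zeta+1}{q\zeta-1}\,\frac{d\zeta}\zeta .
\]
Where $v\leq0$ we have $T/3\leq\log|\zeta|^{-1}\leq2T$. Where $v\geq-5$, the number $|q\zeta|$ is very large or very small. So on $\{-5\leq v\leq0\}$ the function $v$ is harmonic and $|dv|\prec1$.

Let $\widetilde\max$ be a regularized maximum (\cite{Dem}, I.5.18). It is smooth, convex and non-decreasing, has bounded first and second derivatives, lies between $\max$ and $\max+1$, and does not depend on the arguments smaller than $\max-2$. Let $\Gamma$ be smooth and non-decreasing, with $\Gamma(x)=x$ for $x\leq-1$ and $\Gamma(x)=0$ for $x\geq0$. For $s\geq3$ put
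\[
u=\widetilde\max(\log|w|^2,\ v(\zeta),\ -s),\qquad g=\Gamma(u).
\]
Then $u$ is smooth and plurisubharmonic for $\zeta\neq0$. We have $-s\leq g\leq0$, and $g$ is supported in $\{|w|\leq1,\ v\leq0\}$. Where $\Gamma''(u)\neq0$, only the arguments lying in $[-4,0]$ matter, so $|du|\prec1$. It follows that $-\ddc g\prec\Omega$, uniformly in $q$ and $s$. If $s=3$, only the arguments lying in $[-5,0]$ matter on the whole support of $g$, and then $|\ddc g|\prec1$.

On the slice $\{1/q\}\times\C^d\times\{0\}$ we have $g=G(t)$, with $t=\log|w|^2$. The function $G$ is non-decreasing, vanishes for $t\geq0$, and equals a constant at most $1-s$ for $t\leq-s-2$. For $1\leq k\leq d$, integration by parts on the slice gives
\[
\int g\,(\ddc g)^k\theta^{d-k}=-\int G'(t)^{k+1}\,dt\wedge d^ct\,(\ddc t)^{k-1}\theta^{d-k}\leq0 .
\]
The left side is also non-positive for $k=0$, and we have only used that $\theta$ is closed and semi-positive. For $k=d\geq1$, H\"older's inequality gives
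\begin{equation}\label{eq_bump}
-\int g\,(\ddc g)^d=\int_\R G'(t)^{d+1}dt\geq\frac{(s-1)^{d+1}}{(s+2)^d}\succ s .
\end{equation}
For $d=0$ the left side is at least $s-1$.

\emph{Step 2. The metric.} Define $r\in(0,1]$ and $s\geq3$ by
\[
r^2=\min\{1,\alpha(T)/\rho(T)\},\qquad s=3\max\{1,\alpha(T)/\rho(T)\},
\]
so that $\rho(T)r^2s=3\alpha(T)$. Put
\[
f_q(\zeta,w)=\rho(T)\,r^2\sum_\xi g\Big(\zeta,\frac{w-\xi}r\Big),
\]
where $\xi$ runs through the points of $3r\,\mathbb Z[i]^d\times\{0\}$ with $|\xi|\leq1$. The number of terms is $\succ r^{-2d}$, and their supports are disjoint. Hence $|f_q|\leq3\alpha(T)$ and $-\ddc f_q\prec\rho(T)\Omega$. On the support of $f_q$ we have $\lambda\asymp T$.

Let $q$ run through the sequence $q_0^{7^j}$, $j\geq0$, with $q_0$ large. The supports of the $f_q$ are then disjoint and locally finite in $U$. So $f=\sum f_q$ is smooth on $U$ and has type $(\alpha,\rho)$. If $\alpha\leq\rho$, then $s=3$ and we even have $|\ddc f|\prec\rho(\lambda)$.

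On $Z=z_q(\C)$ the function $f$ equals $f_q$. All the terms of
\[
E_Z(f)=\sum_{k=0}^d\binom{d+1}{k+1}\int_Zf\,(\ddc f)^k\theta^{d-k}
\]
are non-positive by Step 1. The integral \eqref{eq_bump} is invariant under dilations, so the last term gives
\begin{equation}\label{eq_lower}
h_{\HL_0}(z_q)-h_{\HL}(z_q)\succ r^{-2d}\big(\rho(T)r^2\big)^{d+1}s=3\,\alpha(T)\rho(T)^d .
\end{equation}
Since $H(z_q)\prec T$, this proves the first assertion of Theorem \ref{main}.2.

\emph{Step 3. Optimality in Theorem \ref{thm_exponent}.} With $\alpha=\log^{\min(M,N)}$ and $\rho=\log^N$, Step 2 produces a metric satisfying the hypotheses of that theorem and attaining the exponent $\min(M,N)+dN$. If $R$ is larger than this, then $R=\min(M,N+1)>(d+1)N$. In that case take $f=-\ell^R$. By Lemma \ref{lem_Omega}, $|df|+|\ddc f|\prec\ell^N$. We have $\lambda\asymp T$ on a part of $z_q(\C)$ whose volume is bounded below. So \eqref{eq_linear} gives $-E_{z_q(\C)}(f)\succ\log^RT$ for large $q$. This completes the proof of Theorem \ref{thm_exponent}.

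\begin{remark}
Step 2 does not use \eqref{range}. If $1\leq d<n$, $\alpha=1$ and $db>1$, then $f$ is bounded, and yet $h_{\HL}(z_q)\to-\infty$ by \eqref{eq_lower}. For cycles of positive dimension, Faltings' condition alone therefore implies neither finiteness nor a lower bound. Some hypothesis on the curvature is necessary.
\end{remark}

\subsection{Divergent height integrals}\label{subsec_divergent}
We prove the last assertion of Theorem \ref{main}. Let $1\leq d\leq n$, assume that \eqref{range} fails, and let $z$ be the closure of $\{w_d=\dots=w_{n-1}=0\}$. Put $t=\log|\zeta|^{-2}$ and $\Omega_0=t^{-2}dt\wedge d^ct$. Let $\chi$ be a smooth invariant cut-off function in the chart, equal to $1$ near the origin. We show that $f\theta_f^d$ is not integrable on $z(\C)$ near the origin, for a suitable $f$.

Suppose first that $a<b$, so that $a+db\geq1$. Put $\nu=(b-a)/2$, $\phi_0=t^\nu$, $\phi_i=t^\nu\Real w_i$ for $1\leq i<d$, and
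\[
f=\chi\,t^a\Big(d+1+\sum_{i=0}^{d-1}\cos\phi_i\Big).
\]
Since $|d\phi_i|+|\ddc\phi_i|\prec t^\nu$, we have
\[
\theta_f=-\chi\,t^a\sum_i\cos\phi_i\;d\phi_i\wedge d^c\phi_i+O(t^{a+\nu}).
\]
So $f$ has type $(\alpha,\rho)$. On $z(\C)$, near the origin, $f\geq t^a$ and $\prod_id\phi_i\wedge d^c\phi_i\asymp t^{2d\nu}\Omega^d$. The absolute value of the measure $f\theta_f^d$ is therefore at least
\[
t^{a+db}\Big(c\prod_i|\cos\phi_i|-O(t^{-\nu})\Big)\Omega^d,\qquad c>0 .
\]
The mean value of $\prod|\cos\phi_i|$ on $\{T\leq t\leq2T\}$ is bounded below for large $T$. Thus the integral diverges like $\int^\infty t^{a+db-2}dt$.

Suppose now that $a\geq b$, so that $2a+(d-1)b\geq1$. Replacing $(a,b)$ by $(1/2,0)$ if $a>1/2$, we may assume $0<a\leq1/2$. Put $f=-\lambda^a+\chi\,t^b|w|^2$. We have
\[
\ddc(-\lambda^a)\geq a(1-a)\lambda^{a-2}d\lambda\wedge d^c\lambda-a\lambda^{a-1}\omega
\]
and $|\ddc(\chi t^b|w|^2)|\prec\lambda^b$, so $f$ has type $(\alpha,\rho)$. Near the origin,
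\[
\ddc(t^b|w|^2)\geq\tfrac12t^b\ddc|w|^2-O(|w|^2t^b)\,\Omega_0 .
\]
On a small enough neighborhood it follows that $-f\succ t^a$ and $\theta_f\succ t^a\Omega_0+t^b\ddc|w|^2$. The integral diverges like $\int^\infty t^{2a+(d-1)b-2}dt$. The proof of Theorem \ref{main} is complete.

\subsection{The Hodge bundle on the moduli space of abelian varieties}
\begin{proof}[Proof of Corollary \ref{cor_Siegel}]
We use the standard description of $X$ (\cite{FC}, Chapter V; \cite{Frei}, Chapters I and II). The Hodge bundle $L$ is ample on $X$, and its metric is semi-positive on $U$. For $1\leq j\leq g$, the union $Y_j$ of the boundary components of genus at most $g-j$ is closed, of dimension $(g-j)(g-j+1)/2$.

The set $U$ is covered by the images of finitely many translates of Siegel's fundamental domain $\mathfrak F$. On each of them, a section $s$ of $L^k$ is given by a modular form $F(\tau)$, $\tau\in\mathfrak F$, and $\|s\|^2$ is a constant times $|F(\tau)|^2(\det\Imag\tau)^k$. On $\mathfrak F$ the matrix $\Imag\tau$ is comparable to its diagonal, whose entries satisfy $\sqrt3/2\leq y_1\leq\dots\leq y_g$.

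The Fourier expansion of $F$ is indexed by matrices $S\geq0$. The terms for which the last $j$ diagonal entries of $S$ vanish add up to $\Phi^jF(\tau')$. Here $\Phi$ is Siegel's operator and $\tau'$ is the upper left block of $\tau$ of size $g-j$. The other terms satisfy $\tr(S\Imag\tau)\succ y_{g-j+1}+\tr S$. Hence $F$ is bounded on $\mathfrak F$, and for some $\eps>0$
\begin{equation}\label{eq_Fourier}
|F(\tau)-\Phi^jF(\tau')|\prec e^{-\eps y_{g-j+1}}.
\end{equation}
The form $\Phi^jF$ represents the restriction of $s$ to a boundary component of genus $g-j$.

Let $F_i$ correspond to sections with no common zero on $X$. A sequence in $\mathfrak F$ with no convergent subsequence has, for some $j$, a subsequence along which $\tau'$ converges and $y_{g-j+1}\to\infty$. By \eqref{eq_Fourier}, $\sum|F_i|^2\asymp1$ on $\mathfrak F$. It follows that $\|s\|_0\asymp|F|$ and
\[
f=-\log\det\Imag\tau+O(1)=-\sum_j\log y_j+O(1).
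\]
Applying \eqref{eq_Fourier} to sections that define $Y_j$, we find $y_{g-j+1}\prec\lambda_j$. Thus \eqref{faltings} holds with all $c_j=1$, and $c(d)=r(d)$. The two inequalities follow from Theorem \ref{thm_coefficient}.1 and \eqref{eq_sup}.

Assume that $r=r(d)>0$. Fix a $d$-dimensional subvariety $S$, defined over $K$, of the coarse moduli space of principally polarized abelian varieties of dimension $g-r$. Let $z_q$ be the closure in $X$ of the locus of products $B\times E^r$, with $B\in S$ and $E$ an elliptic curve of $j$-invariant $q$. These cycles lie in the fibers of a family over $\PP^1$. By Lemma \ref{lem_family}, $\deg z_q\prec1$ and $H(z_q)\prec\log q$.

The reduced period of $E$ has imaginary part $\succ\log q$. Since a point of $\mathfrak F$ maximizes $\det\Imag\tau$ in its orbit, $f\leq-r\log\log q+O(1)$ on $z_q(\C)\cap U$. By \eqref{eq_sup},
\[
\nh_{\HL_0}(z_q)-\nh_{\HL}(z_q)\geq\frac{(d+1)r}2\log\log q-O(1)\geq\frac{(d+1)r}2\log H(z_q)-O(1).
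\]
Together with the upper bound, the first inequality also shows that $H(z_q)\to\infty$.
\end{proof}

\subsection{K\"ahler--Einstein metrics}
In the normal crossings case, assume that $L=\omega_X(Y)$ is ample. By Kobayashi's theorem (\cite{Kob}; see \cite{Fr}, \S7.3), the complete K\"ahler--Einstein metric of $U$ induces a semi-positive metric on $L$ with $f=-2\sum\log\lambda_j+O(1)$. Here $c(d)\leq2(n-d)$, and Theorem \ref{thm_coefficient} gives
\[
|\nh_{\HL}(z)-\nh_{\HL_0}(z)|\leq(d+1)(n-d)\log H(z)+O(1)\qquad(z\in\ZU).
\]
The coefficient is optimal if the $Y_j$ are ample and $m\geq n-d$. This is the case for every $d$ when $Y$ is a union of at least $n+2$ hyperplanes of $\PP^n$ in general position.

\end{document}
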